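# The plactic monoids with coherence diagrams of shape (4,3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meha proved that the generating 3-cells of the column presentation of the plactic monoid of type C have shape at most (4,3). We prove this in types B, C and D by one argument, and then determine how far the phenomenon extends. No quadratic normalisation of the plactic monoid of a semisimple group has class smaller than (4,3), whatever the finite generating set. For an almost simple group, class (4,3) is attained on a crystal-stable generating set if and only if the group is $SO_N$ or $Sp_{2n}$. Nevertheless, every semisimple group, including the exceptional ones, has a terminating quadratic normalisation.

## 1. Introduction

### 1.1. Setting

Let $G\neq1$ be a connected complex semisimple group. Let $X$ be the character lattice of a maximal torus, $X^+$ the set of dominant weights, and $B(\lambda)$ the crystal of highest weight $\lambda$. The *plactic monoid* of $G$ is
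$$\mathrm{Pl}(G)=\bigsqcup_{\lambda\in X^+}B(\lambda).$$
The product $xy$ is the image of $x\otimes y$ under the unique isomorphism from its connected component to some $B(\nu)$. The identity $\mathbf 1$ is the element of $B(0)$.

For simply connected $G$ this is Littelmann's monoid [Li]. For $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$ it is Lecouvey's plactic monoid of type $B_n$, $C_n$ and $D_n$ respectively [Le1, Le2].

We write words as $s_1|\cdots|s_k$ and call the product of the letters the *value*. We use the framework of Dehornoy and Guiraud [DG], with the neutral letter on the left as in [M1].

**Definition.** A *quadratic normalisation* $(S,R)$ consists of a finite generating subset $S\ni\mathbf 1$ and an idempotent, value-preserving map $R:S^2\to S^2$ with $R(s|\mathbf 1)=R(\mathbf 1|s)=\mathbf 1|s$. Let $R_j$ apply $R$ in positions $j,j+1$, and call a word *normal* if every $R_j$ fixes it. We require that, for every word, there is exactly one normal word with the same length and value. We say that $(S,R)$ is:

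- *terminating* if there is no infinite sequence of nontrivial applications of the $R_j$;
- *of class $(p,q)$* if every word of length three is made normal by the $p$ successive steps $R_1,R_2,R_1,\dots$, and also by the $q$ successive steps $R_2,R_1,R_2,\dots$;
- *crystal-stable* if $S$ is a union of crystals $B(\lambda)$.

Thus class $(4,3)$ means that $R_2R_1R_2(w)$ is normal for all $w\in S^3$. A terminating normalisation has finite class. The side chosen for $\mathbf 1$ is only a convention, because the Lusztig involution is an anti-automorphism of $\mathrm{Pl}(G)$ preserving every $B(\lambda)$ (see [HeK]).

A terminating normalisation gives a finite convergent presentation. Its generators are $S\setminus\{\mathbf 1\}$, and its rules are $s|t\Rightarrow R(s|t)$ for non-normal $s|t$, with the letters $\mathbf 1$ deleted. Indeed, rewriting sequences lift to words padded with $\mathbf 1$, and each element has exactly one normal word without $\mathbf 1$.

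Squier's theorem [SOK] says that a convergent presentation becomes coherent once a confluence diagram is attached to each critical branching. Here these branchings are the words $s|t|u$ in which both pairs are non-normal. So **class $(p,q)$ gives a coherent presentation whose generating 3-cells have shape at most $(p,q)$**. The same holds for the padded system, in which $\mathbf 1$ is kept as a letter.

### 1.2. Previous results

- For the classical plactic monoid, which corresponds to polynomial representations of $GL_n$, the 3-cells of the column presentation have shape at most $(3,3)$ (Hage–Malbos [HM]; see also Lebed [Leb]).
- Finite convergent column presentations are due to Hage [H1] in type C and to Cain–Gray–Malheiro [CGM] in types A, B, C, D and $G_2$. Hage [H2] treats all semisimple types, with rules whose right-hand sides may have more than two letters.
- Meha [M1] proved the bound $(4,3)$ in type C, using "C-trees". In [M2] he reduced the determination of the 3-cells in types A, B, C, D and $G_2$ to highest weight words.

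To my knowledge, no rank-independent bound was known in types B and D, and neither optimality over generating sets nor a classification was known.

### 1.3. New results

**Theorem A.**

1. For $G=SO_N$ or $Sp_{2n}$, the column presentation comes from a terminating crystal-stable normalisation of class $(4,3)$. Hence its generating 3-cells have shape at most $(4,3)$ in types $B_n$, $C_n$ and $D_n$. For $n\ge3$ some cell has shape exactly $(4,3)$.
2. For $G=\mathrm{Spin}_N$, columns and spin columns give a terminating crystal-stable normalisation of class $(5,4)$.
3. For $G=SL_n$, columns give one of class $(4,5)$.

The bound for $Sp_{2n}$ is the main theorem of [M1]. Part 3 follows quickly from the known result for $GL_n$.

**Theorem B (optimality).** If a quadratic normalisation of $\mathrm{Pl}(G)$, on any finite generating set, has class $(p,q)$, then $p\ge4$ and $q\ge3$.

**Theorem C (classification).** Let $G$ be almost simple. Then $\mathrm{Pl}(G)$ has a crystal-stable quadratic normalisation of class $(4,3)$ if and only if $G$ is isomorphic to some $SO_N$ or $Sp_{2n}$.

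In particular there is none for $SL_n$ with $n\ge3$, for $\mathrm{Spin}_N$ with $N\geq6$, or in any exceptional type.

**Theorem D (all types).** For every semisimple $G$, the monoid $\mathrm{Pl}(G)$ has a terminating crystal-stable quadratic normalisation.

Theorem A, together with Theorem D for the five exceptional types, gives the following.

**Corollary.** There is an absolute constant $C$ such that the plactic monoid of every simple Lie algebra has a finite coherent convergent presentation in which each rule replaces two generators by at most two, and each generating 3-cell has shape at most $(C,C)$.

Theorems B and C concern the class, which is a condition on all words of length three and not only on critical ones. We do not determine the best class for the groups excluded by Theorem C, or whether crystal-stability can be dropped there.

## 2. Facts about crystals

The following facts are standard [HK]. Write $\operatorname{sh}x=\lambda$ for $x\in B(\lambda)$, and let $W$ be the Weyl group. We use Kashiwara's convention: $\tilde f_i$ acts on the left factor of $x\otimes y$ if $\varphi_i(x)>\varepsilon_i(y)$, and on the right factor otherwise. Thus
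$$\begin{aligned}\varepsilon_i(xy)&=\varepsilon_i(x)+\max(0,\varepsilon_i(y)-\varphi_i(x)),\\ \varphi_i(xy)&=\varphi_i(y)+\max(0,\varphi_i(x)-\varepsilon_i(y)).\end{aligned}\tag{1}$$
In particular, $x\otimes y$ is a highest weight element exactly when $x$ is one and $\varepsilon_i(y)\le\langle\operatorname{wt}x,\alpha_i^\vee\rangle$ for all $i$. Consequently
$$\operatorname{sh}(xy)-\operatorname{sh}x\ \text{ is a weight of }B(\operatorname{sh}y).\tag{2}$$

For $v\in X$, let $b_v$ be the unique element of weight $v$ whose shape lies in $Wv$. It has $\varphi_i(b_v)=\max(0,\langle v,\alpha_i^\vee\rangle)$ and $\varepsilon_i(b_v)=\max(0,-\langle v,\alpha_i^\vee\rangle)$. By (1), if $\kappa$ is antidominant and $\varphi_i(x)\le-\langle\kappa,\alpha_i^\vee\rangle$ for all $i$, then $xb_\kappa$ is a lowest weight element, so
$$xb_\kappa=b_{\operatorname{wt}x+\kappa}.\tag{3}$$

Call a word *Cartan* if the shape of its value is the sum of the shapes of its letters. The Cartan words with shapes $\lambda_1,\dots,\lambda_k$ form the component of $b_{\lambda_1}\otimes\cdots\otimes b_{\lambda_k}$. Hence an element of shape $\sum\lambda_j$ has a unique Cartan factorisation with these shapes.

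The *level* $d(\lambda)=\langle\lambda,2\rho^\vee\rangle$ is a positive integer for each nonzero dominant $\lambda$. By (2),
$$d(\operatorname{sh}(xy))\le d(\operatorname{sh}x)+d(\operatorname{sh}y),\quad\text{with equality iff }x|y\text{ is Cartan}.\tag{4}$$
Factors of Cartan words are therefore Cartan.

A crystal operator applied to a word acts on any given factor either trivially or as that same operator. So it preserves the shape of the value of each factor. As in [M1, M2], this lets us reduce to highest weight words.

## 3. Proof of Theorem A

### 3.1. Columns

Let $G$ be $Sp_{2n}$, $SO_N$ or $\mathrm{Spin}_N$, of rank $n$. In the standard orthonormal basis $\delta_1,\dots,\delta_n$ we have $X=\mathbb Z^n$, except that $X=\mathbb Z^n\cup(\mathbb Z+\frac12)^n$ for spin groups. The simple roots are $\delta_i-\delta_{i+1}$ for $i<n$, together with one of $\delta_n$, $2\delta_n$, $\delta_{n-1}+\delta_n$.

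For $k\in\frac12\mathbb N$, let $M_k$ consist of the elements whose shape has all its coordinates in $[-k,k]\cap(k+\mathbb Z)$. The weights of these elements have the same property. By (2), $M_kM_l\subseteq M_{k+l}$.

Put $S=M_1\cup M_{1/2}$. Elements of $M_1$, including $\mathbf 1$, are *columns* and have degree $1$. Elements of $M_{1/2}$ are *spin columns* and have degree $\frac12$; they exist only for spin groups. The *column shapes* are $\gamma_q=\delta_1+\dots+\delta_q$ for $0\le q\le n$, and also $\gamma_{n-1}-\delta_n$ in type D.

For dominant $\lambda$ and $j>0$, let $\lambda^{(j)}$ be the column shape whose $i$-th coordinate is $\operatorname{sgn}\lambda_i$ if $|\lambda_i|\ge j$, and $0$ otherwise. For $x\in M_k$ of shape $\lambda$, let $N_k(x)$ be its Cartan factorisation with shapes
$$\lambda^{(k)},\lambda^{(k-1)},\dots,\lambda^{(1)}\quad(k\in\mathbb Z),\qquad\lambda^{(k)},\dots,\lambda^{(3/2)},\tfrac12\lambda^{(1/2)}\quad(k\notin\mathbb Z).$$
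Note that $N_{k+1}(x)=\mathbf 1|N_k(x)$. Define
$$R(s|t)=N_{\deg s+\deg t}(st),$$
except that $R(s|t)=\mathbf 1|st$ when both letters are spin columns.

The map $R$ is idempotent, commutes with the crystal operators, and sends $s|\mathbf 1$ and $\mathbf 1|s$ to $\mathbf 1|s$. It fixes every pair of consecutive letters of $N_k(x)$.

For $SO_N$ and $Sp_{2n}$, the columns other than $\mathbf 1$ are the admissible columns. The words $N_k(x)$, with $\mathbf 1$ deleted, are the column readings of orthogonal or symplectic tableaux [KN, Le1, Le2]. So $R$ gives the column presentation of [H1, CGM], and in type C the padded system is Meha's **ACol**. The proofs do not use this identification.

### 3.2. Multiplication takes one sweep

Let $\eta$ be a column shape. Every $x\in M_k$ satisfies $(\operatorname{wt}x,\eta)\le k(\eta,\eta)$. Call $x$ *$\eta$-full* (in degree $k$) if equality holds, that is, if $\operatorname{wt}x$ agrees with $k\eta$ at the nonzero coordinates of $\eta$. Two properties are immediate.

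- **(F1)** A product is $\eta$-full in the sum of the degrees if and only if every factor is $\eta$-full.
- **(F2)** If $x$ is $\eta$-full and $(\alpha_i,\eta)>0$, then $\varepsilon_i(x)=0$.

The next lemma replaces the row condition for tableaux.

**Lemma 1.** Let $s|s'$ be consecutive letters of some $N_k(x)$. For every column shape $\eta$, if $s$ is $\eta$-full then so is $s'$.

*Proof.* The letter $s$ has degree $1$. By the choice of shapes, the assertion holds for the highest weight element of the component of $s\otimes s'$. We show that the assertion, taken for all $\eta$ at once, is preserved by each $\tilde f_i$.

If $\tilde f_i$ acts on $s$, this is clear: since $(\alpha_i,\eta)\ge0$, fullness of $\tilde f_is$ implies fullness of $s$.

Suppose $\tilde f_i$ acts on $s'$, so that $\varphi_i(s)\le\varepsilon_i(s')$ and $\varphi_i(s')>0$. Let $s$ be $\eta$-full. Then so is $s'$, and it suffices to show $(\alpha_i,\eta)=0$.

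Assume instead that $(\alpha_i,\eta)>0$. By (F2), $\varepsilon_i(s)=\varepsilon_i(s')=0$. Hence $\varphi_i(s)=0$ and $(\operatorname{wt}s,\alpha_i)=0$. As $s$ is $\eta$-full, $\alpha_i$ must involve a coordinate where $\eta$ vanishes, as well as one where it does not. Thus $\eta=\gamma_q$ and $\alpha_i=\delta_q\mp\delta_{q+1}$, the lower sign occurring only in type D with $q=n-1$.

Now $(\operatorname{wt}s,\alpha_i)=0$ shows that $s$ is $\eta'$-full for the column shape $\eta'=\eta\pm\delta_{q+1}$. So $s'$ is $\eta'$-full, and $(\operatorname{wt}s',\alpha_i)=0$. This gives $\varphi_i(s')=\varepsilon_i(s')=0$, a contradiction. ∎

**Lemma 2.** Let $t\in S$ and $N_k(x)=s_1|\cdots|s_p$, with $k\ge1$. Put $m=k+\deg t$, $R(t|s_1)=t'|u$ and $z=us_2\cdots s_p\in M_{m-1}$. Then
$$N_m(tx)=t'|N_{m-1}(z).$$

*Proof.* Let $\nu=\operatorname{sh}(tx)$. By uniqueness of Cartan factorisations, it suffices to show that $\operatorname{sh}t'=\nu^{(m)}$ and $\operatorname{sh}z=\nu-\nu^{(m)}$. The hypotheses and these equalities are invariant under crystal operators applied to $t|s_1|\cdots|s_p$. So we may assume that this word is of highest weight.

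Then $t'\otimes z$ is of highest weight. Thus $t'=b_\eta$ for a column shape $\eta$, and $\varepsilon_i(z)=0$ whenever $(\alpha_i,\eta)=0$.

Since $t'$ is $\eta$-full, so is $u$, by Lemma 1. As $t'u=ts_1$, (F1) shows that $s_1$ is $\eta$-full. By Lemma 1 all the $s_j$ are $\eta$-full, and hence so is $z$. By (F2), $\varepsilon_i(z)=0$ for the remaining $i$ as well.

Therefore $\operatorname{sh}z=\operatorname{wt}z$ and $\nu=\eta+\operatorname{wt}z$. Where $\eta_i\ne0$ we have $\nu_i=m\eta_i$, and elsewhere $|\nu_i|\le m-1$. So $\nu^{(m)}=\eta$. ∎

Since $\deg u=\deg t$ and $s_2|\cdots|s_p=N_{k-1}(s_2\cdots s_p)$, induction on $p$ gives
$$R_p\cdots R_2R_1\bigl(t|N_k(x)\bigr)=N_{k+\deg t}(tx),\tag{5}$$
with one exception. If $t$ and $s_p$ are both spin columns, the left side has an extra $\mathbf 1$ before its last letter. This $\mathbf 1$ can then be moved to the front.

By induction on length, the $R_j$ transform every word into some $N_k(x)$. So the normal words are exactly the $N_k(x)$, and these are determined by length and value. Thus $(S,R)$ is a quadratic normalisation.

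For $w\in S^3$, the word $R_2(w)$ has the form $t|N_k(x)$. By (5), $R_2R_1R_2(w)$ is normal, except in the spin case just described, where a further $R_1$ makes it normal. This gives class $(4,3)$ for $SO_N$ and $Sp_{2n}$, and class $(5,4)$ for $\mathrm{Spin}_N$.

### 3.3. Termination and sharpness

Define the height of a column as the number of nonzero coordinates of its shape, and give spin columns height $n+1$. By (4), applying $R$ to a non-Cartan pair lowers the total level of the letters, and applying it to a Cartan pair preserves the total level.

A nontrivial step on a Cartan pair $s|t$ lowers the height of the left letter. This is clear if $s$ is a spin column. Otherwise the new left shape is obtained from $\operatorname{sh}s$ by replacing some coordinates by $0$, and if it equals $\operatorname{sh}s$ the step is trivial. So the total level, followed by the sequence of heights, decreases lexicographically. This proves termination.

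For sharpness let $n\ge3$. Write $123$ for $b_{\delta_1+\delta_2+\delta_3}$, $1\bar2$ for $b_{\delta_1-\delta_2}$, and so on; here $1$ means $b_{\delta_1}$. If $\lambda$ and $\lambda+v$ are dominant, then $b_\lambda b_v=b_{\lambda+v}$ by (1). Also
$$123\cdot1\bar2=\tilde f_2(123\cdot1\bar3)=\tilde f_2\,b_{2\delta_1+\delta_2}=b_{2\delta_1+\delta_3}.$$
These rules give a cell of shape exactly $(4,3)$ in which no empty column occurs:
$$123|12|1\bar2\Rightarrow12|123|1\bar2\Rightarrow12|1|13\Rightarrow1|12|13\Rightarrow1|1|123,$$
$$123|12|1\bar2\Rightarrow123|1|1\Rightarrow1|123|1\Rightarrow1|1|123.$$
This completes parts 1 and 2.

### 3.4. The group $SL_n$

We use the known fact that the columns on $n$ letters, including the empty one, give a terminating normalisation of class $(3,3)$ of the classical plactic monoid [Leb, DG]. The monoid $\mathrm{Pl}(SL_n)$ is obtained by setting the central full column $c$ equal to $\mathbf 1$. Its elements are the tableaux without a full column [Li].

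Take all columns other than $c$ as generators. Use the classical map $R$, but replace any output $s|c$ by $\mathbf 1|s$; call such a step *special*. Special steps lower the number of boxes, so the system terminates. Its normal words are the padded tableaux without $c$, so it is a quadratic normalisation.

On a word of length three, three alternating steps suffice if none of them is special. After a special $R_1$ one more step suffices, and after a special $R_2$ two more suffice. This gives at most four steps when starting with $R_1$, and at most five when starting with $R_2$. ∎

## 4. Proof of Theorem B

For a nonempty word $w$, let $H(w)$ be the first letter of the normal word with the same length and value. For $t,s\in S$ put $t*s=H(t|s)$. Extend this to a left action of words on $S$ by $(t|w)*s=t*(w*s)$. Note that $t*\mathbf 1=\mathbf 1*s=\mathbf 1$.

The following is the domino rule of [DG].

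**Lemma 3.** In class $(4,3)$ we have $H(w|w')=w*H(w')$ for all words $w$ and all nonempty words $w'$.

*Proof.* It suffices to treat a single letter $w=t_0$ and a normal word $w'=s_1|\cdots|s_k$. Put $R(t_{j-1}|s_j)=s'_j|t_j$. Each word
$$s'_j|s'_{j+1}|t_{j+1}=R_2R_1R_2(t_{j-1}|s_j|s_{j+1})$$
is normal. Hence $s'_1|\cdots|s'_k|t_k$ is normal, and its first letter is $t_0*s_1$. ∎

*Proof of Theorem B.* If $p\le3$ or $q\le2$, then $R_1R_2R_1$ normalises every word of length three. Let $T(w)$ be the last letter of the normal word of $w$. The mirror image of the proof of Lemma 3 shows that $T(w|w')$ depends only on $T(w)$ and $w'$. Moreover, $T(w)=\mathbf 1$ exactly when $w$ has value $\mathbf 1$.

Choose a dominant $\lambda\ne0$, and words $A,B$ with values $b_\lambda,b_{-\lambda}$. By (3), $b_\lambda b_{-\lambda}=\mathbf 1$. Since $S$ is finite, $T(A^i)=T(A^j)$ for some $i\ne j$. Then $T(A^j|B^i)=T(A^i|B^i)=\mathbf 1$. But $A^j|B^i$ has weight $(j-i)\lambda\neq0$, a contradiction. ∎

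## 5. Proof of Theorem C

Theorem A gives one direction. For the other, let $G$ be almost simple and let $(S,R)$ be crystal-stable of class $(4,3)$. We do not assume that $R$ commutes with the crystal operators. We will use the finite action $*$ to show that $X$ has an orthonormal basis.

### Step 0. A facet and its defect function

Let $Q$ be the convex hull of $\operatorname{wt}(S)$. It is $W$-invariant, and $W$ acts irreducibly, so $0$ is an interior point.

For each vertex $v$ of $Q$, the only letter of weight $v$ is $b_v$. Indeed, if such a letter has shape $\lambda$, then $v\in\operatorname{conv}(W\lambda)\subseteq Q$, which forces $v\in W\lambda$.

Choose a facet $F$ containing a regular antidominant point. Let $\theta$ be the rational linear form with $\theta\ge-1$ on $Q$ and $\theta=-1$ on $F$. Applying the simple reflection $\sigma_i$ to that point shows that $\theta(\alpha_i)\ge0$. Put
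$$K=\{i:\theta(\alpha_i)>0\}\neq\emptyset.$$
In an irreducible root system, a nonzero dominant weight has strictly positive coordinates in the simple roots. So $\theta$ is positive on nonzero dominant weights.

Define the *defect* of a word $w$ of length $k$ by
$$\operatorname{def}w=k+\theta(\operatorname{wt}w).$$
It is nonnegative, additive and unchanged by normalisation, and $\operatorname{def}\mathbf 1=1$. Let $v_1,\dots,v_l$ be the vertices of $F$, and put $a_j=b_{v_j}$. These letters have defect $0$.

### Step 1. A subset on which the action is commutative

First we find a word $Y$ of defect $0$ whose value is $b_y$, with $y$ regular antidominant.

By the choice of $F$, some word $Z$ in the $a_j$ has a regular antidominant weight $u$. Fix an antidominant $\kappa$ with $\varphi_i(Z)\le-\langle\kappa,\alpha_i^\vee\rangle$ for all $i$. By (3) and induction, $Z^mb_\kappa=b_{mu+\kappa}$. By (2), the lowest weight in the component of $Z^m$ therefore stays within bounded distance of $mu$. For large $m$ it is regular.

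Fix such an $m$, and let $Y$ be the lowest weight word in the component of the word $Z^m$. It is a word over $S$, by crystal-stability. The $\tilde f_i$ do not increase the defect, so $\operatorname{def}Y=0$.

Let $D$ be the set of $s\in S$ such that $w*s$ depends only on the length and weight of $w$. It contains $\mathbf 1$ and is stable under the action, and the letters act on it by commuting maps.

Choose $s_0$ equal to $H(Y^m)$ for infinitely many $m$. For fixed $w$ and large $m$, the word $w|Y^m$ has value $b_{\operatorname{wt}w+my}$, by (3). So Lemma 3 gives $s_0\in D$. If $\operatorname{def}w=0$, then the normal word of $w|Y^m$ has defect $0$ and cannot contain $\mathbf 1$. Hence $w*s_0\ne\mathbf 1$ for such $w$.

Some positive power $E$ of the word $a_1|\cdots|a_l$ acts idempotently on the finite set $D$. Put $D_0=E*D$. By commutativity, $D_0$ is stable under all letters. Since $E$ acts on $D_0$ as the identity, every $a_j$ permutes $D_0$. Finally, $D_0$ contains $\mathbf 1$ and $E*s_0\neq\mathbf 1$.

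### Step 2. A letter $t$ of positive defect satisfies $t^p*D_0=\{\mathbf 1\}$ for some $p\geq 1$

The kernel of $(k,v)\mapsto k+\theta(v)$ is spanned over $\mathbb Q$ by the vectors $(1,v_j)$. It contains $(1,\operatorname{wt}t)-(\operatorname{def}t)(1,0)$.

Clearing denominators, we find $p,p'\ge1$ and words $A,A'$ in the $a_j$ such that $A|t^p$ and $\mathbf 1^{p'}|A'$ have the same length and weight. For $s\in D_0$ this gives $A*(t^p*s)=\mathbf 1$. As $A$ permutes $D_0$ and fixes $\mathbf 1$, we get $t^p*s=\mathbf 1$.

### Step 3. The elements of $D_0$

We claim that each $s\in D_0\setminus\{\mathbf 1\}$ is $b_{-\mu}$, where $\mu$ is dominant and $\langle\mu,\alpha_i^\vee\rangle>0$ exactly for $i\in K$.

Choose $m\geq1$ such that every $a_j^m$ acts trivially on $D_0$. The normal word of $a_j^m|s$ is then $s|w$, where $w$ has length $m$ and weight $mv_j$. Since $v_j$ is a vertex of $Q$, we have $w=a_j^m$. Thus
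$$a_j^ms=sa_j^m\quad\text{in }\mathrm{Pl}(G).$$

Fix $i$. Some vertex has $\langle v_j,\alpha_i^\vee\rangle=-h<0$. Applying $\varphi_i$ to this equation and using (1) gives $\varphi_i(s)=\max(0,\varphi_i(s)-mh)$. So $\varphi_i(s)=0$ for all $i$, and $s=b_{-\mu}$ with $\mu\ne0$ dominant.

If $i\notin K$, then $\sigma_iF=F$, so some vertex of $F$ pairs positively with $\alpha_i^\vee$. The same argument with $\varepsilon_i$ gives $\varepsilon_i(s)=0$, that is, $\langle\mu,\alpha_i^\vee\rangle=0$.

If $i\in K$, then $\sigma_iF\ne F$. Choose a vertex $v$ of $\sigma_iF$ outside $F$. The letter $b_v$ has positive defect. By Step 2, the normal word of $b_v^p|s$ begins with $\mathbf 1$ for some $p$, so $pv-\mu\in pQ$. The form $\theta\circ\sigma_i$ is at least $-1$ on $Q$ and equals $-1$ at $v$. Therefore
$$0\ge\theta(\sigma_i\mu)=\theta(\mu)-\langle\mu,\alpha_i^\vee\rangle\,\theta(\alpha_i).$$
Since $\theta(\mu)>0$, we get $\langle\mu,\alpha_i^\vee\rangle>0$. This proves the claim.

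Let $\Lambda$ be the set of weights $\mu$ obtained in this way.

### Step 4. The defect of every letter is a sum of numbers $\theta(\mu)$ with $\mu\in\Lambda$

We use induction over the finite set of defects of letters; defect $0$ is the empty sum. Let $\operatorname{def}t>0$. By Step 2, and because $D_0\ne\{\mathbf 1\}$, there is $s=b_{-\mu}\in D_0\setminus\{\mathbf 1\}$ with $t*s=\mathbf 1$. Write $R(t|s)=\mathbf 1|t'$. Comparing weights gives
$$\operatorname{def}t=\operatorname{def}t'+\theta(\mu).$$
As $\theta(\mu)>0$, the induction hypothesis applies to $t'$.

### Step 5. The set $K$ has one element

Suppose $|K|\ge2$, and choose $i\in K$ with $\theta(\alpha_i)$ minimal. Take a vertex $v$ of $F$ with $\langle v,\alpha_i^\vee\rangle<0$. Then $\tilde e_ib_v$ is a letter of defect $\theta(\alpha_i)$. By Steps 3 and 4, some $\mu\in\Lambda$ satisfies
$$\theta(\alpha_i)\ge\theta(\mu)\ge\sum_{j\in K}\theta(\omega_j),$$
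where the $\omega_j$ are the fundamental weights.

The Dynkin diagram is connected and has at least two nodes, so $2\omega_j-\alpha_j$ is dominant and nonzero. Thus $\theta(\omega_j)>\frac12\theta(\alpha_j)\ge\frac12\theta(\alpha_i)$ for $j\in K$. This contradicts the displayed inequality.

### Step 6. The root datum

Now $K=\{i\}$, so $\theta$ is proportional to $(\,\cdot\,,\omega_i)$ for a $W$-invariant inner product. Let $\delta$ generate $X\cap\mathbb R\omega_i$, and scale so that $(\delta,\delta)=1$. By Step 3, $\Lambda\subseteq\mathbb Z\delta$. By Step 4,
$$\theta(\operatorname{wt}t)=\operatorname{def}t-\operatorname{def}\mathbf 1\in\mathbb Z\,\theta(\delta)\qquad(t\in S).$$
The weights of the letters generate $X$. Hence $(X,\delta)\subseteq\mathbb Z$, and likewise $(X,w\delta)\subseteq\mathbb Z$ for all $w\in W$.

The orbit $W\delta$ is therefore a spanning set of unit vectors with integral inner products. So it contains an orthonormal basis $\delta_1,\dots,\delta_n$, and $X=\bigoplus\mathbb Z\delta_j$.

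Every reflection in $W$ is a signed permutation of this basis. Roots lie in $X$ and coroots are integral on $X$. So every root has one of the forms $\pm\delta_j$, $\pm2\delta_j$ or $\pm\delta_j\pm\delta_k$.

By irreducibility, the roots of the last form define a connected graph on $\{1,\dots,n\}$. After changing signs along a spanning tree, all the $\delta_j-\delta_k$ are roots. These span only a hyperplane, so there is a further root. By $W$-invariance, all the $\pm\delta_j\pm\delta_k$ are then roots. The remaining roots, if any, are either all the $\pm\delta_j$ or all the $\pm2\delta_j$.

With $X=\mathbb Z^n$, these are the root data of $SO_{2n}$, $SO_{2n+1}$ and $Sp_{2n}$. ∎

## 6. Proof of Theorem D

Let $G$ have rank $r$, and write $\operatorname{supp}\lambda=\{i:\langle\lambda,\alpha_i^\vee\rangle\ne0\}$. In general, being Cartan cannot be tested on adjacent letters. It can when supports are nested, by the following lemma, which is close in spirit to the defining chains of [Li].

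**Lemma 4.** If $x|y$ and $y|z$ are Cartan and $\operatorname{supp}\operatorname{sh}z\subseteq\operatorname{supp}\operatorname{sh}y$, then $x|y|z$ is Cartan.

*Proof.* Let $\lambda,\mu,\nu$ be the three shapes. We may assume that $x\otimes y\otimes z$ is of highest weight. Then so is $x\otimes y$, hence $x=b_\lambda$ and $y=b_\mu$.

Now $b_\mu\otimes z$ is obtained from $b_\mu\otimes b_\nu$ by operators $\tilde f_i$. The first of these would have $i\in\operatorname{supp}(\mu+\nu)=\operatorname{supp}\mu$, so it would lower the left factor. Hence no operator is applied, and $z=b_\nu$. ∎

It remains to cut every dominant weight into as few bounded pieces as possible, by a local rule that produces nested supports.

### 6.1. Cutting weights

Choose positive multiples $u_i\in X$ of the $\omega_i$, all of the same level $L$. Put
$$c=2rL,\qquad S=\{x:d(\operatorname{sh}x)\le c\}.$$

Call $\pi=\sum m_iu_i$, with $m_i\in\mathbb N$, *pure* of *size* $|\pi|=\sum m_i$. We view it as a multiset of the $u_i$. Each $\lambda\in X^+$ is uniquely $\varrho+\pi$, where $\pi$ is pure, $\varrho$ is dominant, and no $\varrho-u_i$ is dominant. We call $\pi$ the *pure part* of $\lambda$. Note that $d(\varrho)<rL$.

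List the elements of a pure weight $\pi$ as follows. First take one $u_i$ for each $i\in\operatorname{supp}\pi$, in increasing order of $i$. Then take all the remaining elements, again in increasing order of $i$. Let $\pi[p]$ be the sum of the first $p$ terms. This has three properties.

- **(P1)** If $p\ge r$, then $\operatorname{supp}\pi[p]=\operatorname{supp}\pi$.
- **(P2)** Order the pure weights of size $p$ by the cardinality of the support, and then lexicographically by $(m_1,\dots,m_r)$. Then $\pi[p]$ is the largest submultiset of $\pi$ of size $p$.
- **(P3)** Whether $\pi=(\pi+\pi')[\,|\pi|\,]$ holds depends only on $\pi$ and $\operatorname{supp}\pi'$.

The first two are immediate. For (P3), the equality holds exactly in the following two cases:

- no $u_j$ is repeated in $\pi$, and every index in $\operatorname{supp}\pi'\setminus\operatorname{supp}\pi$ exceeds every index in $\operatorname{supp}\pi$;
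- $\operatorname{supp}\pi'\subseteq\operatorname{supp}\pi$, and $i\ge j$ whenever $i\in\operatorname{supp}\pi'$ and $u_j$ is repeated in $\pi$.

A *block sequence* is a sequence $(\pi_1,\dots,\pi_k)$ of nonzero pure weights such that $|\pi_1|\le2r$, $|\pi_j|=2r$ for $j\ge2$, and
$$\pi_j=(\pi_j+\dots+\pi_k)[\,|\pi_j|\,]\quad\text{for all }j.$$
Every nonzero pure weight is the sum of exactly one block sequence.

A sequence of length $k\ge2$ is a block sequence if and only if all its consecutive pairs are. Indeed, by induction on $k$, either condition implies that $(\pi_2,\dots,\pi_k)$ is a block sequence with $|\pi_2|=2r$. Then $\operatorname{supp}(\pi_2+\dots+\pi_k)=\operatorname{supp}\pi_2$ by (P1), and the two conditions on $\pi_1$ agree by (P3).

Let $(\mu_1,\dots,\mu_k)$ be a sequence of nonzero dominant weights, each of level at most $c$. Call it *standard* if $k\le1$, or if all of the following hold:

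- $\mu_2,\dots,\mu_k$ are pure;
- $d(\mu_1+\mu_2)>c$;
- replacing $\mu_1$ by its pure part, and omitting this term if it is zero, gives a block sequence.

**Lemma 5.**

1. Each $\lambda\in X^+$ is the sum of exactly one standard sequence, and its length is $\lceil d(\lambda)/c\rceil$.
2. A sequence as above is standard if and only if all its consecutive pairs are.
3. A standard sequence satisfies $\operatorname{supp}\mu_2\supseteq\dots\supseteq\operatorname{supp}\mu_k$.

*Proof.* (1) In a standard sequence of length $k\ge1$, the terms from $\mu_3$ on have level $c$. So the total level lies in $((k-1)c,kc]$. This gives the length, and settles the case $d(\lambda)\le c$.

If $d(\lambda)>c$, write $\lambda=\varrho+\pi$. Then $\pi\ne0$; let $(\pi_1,\dots,\pi_l)$ be its block sequence. The only candidates are
$$(\varrho+\pi_1,\pi_2,\dots,\pi_l)\quad\text{and}\quad(\varrho,\pi_1,\dots,\pi_l).$$
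The first is standard exactly when $d(\varrho+\pi_1)\le c$, and the second exactly when $d(\varrho+\pi_1)>c$.

(2) This follows from the corresponding property of block sequences. For $j\ge2$, the inequality $d(\mu_j+\mu_{j+1})>c$ is automatic in a standard sequence, because $d(\mu_{j+1})=c$.

(3) If $\mu_1$ has a nonzero pure part, then $|\mu_2|=2r$. Otherwise $d(\mu_2)>c-rL$, so $|\mu_2|>r$. In both cases (P1) applies to every $\mu_j$ with $j\ge2$. ∎

### 6.2. The normalisation

If $d(\operatorname{sh}x)\le kc$, let $N_k(x)$ be the Cartan factorisation of $x$ along the standard sequence of $\operatorname{sh}x$, padded on the left with $\mathbf 1$ to length $k$. In particular $S$ generates $\mathrm{Pl}(G)$. By (4), $N_k$ is defined on the value of every word of length $k$. Put $R(s|t)=N_2(st)$.

By Lemma 5(2), every $N_k(x)$ is normal. Conversely, in a normal word all letters $\mathbf 1$ are on the left. By Lemma 5(2), the shapes of the remaining letters $s_1,\dots,s_p$ form a standard sequence. Consecutive pairs are Cartan.

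By Lemma 5(3), we may apply Lemma 4 to $s_{j-1}$, $s_j$ and $s_{j+1}\cdots s_p$, successively for $j=p-1,\dots,2$. This shows that $s_1|\cdots|s_p$ is Cartan. So the normal words are exactly the $N_k(x)$, and $(S,R)$ is a crystal-stable quadratic normalisation.

### 6.3. Termination

Suppose there is an infinite sequence of nontrivial steps. By (4), eventually all steps act on Cartan pairs. Letters $\mathbf 1$ are never destroyed and move only to the left. So eventually every step replaces a pair of nonzero shapes $(\mu,\mu')$ by a different, standard pair $(\mu_1,\mu_2)$ with the same sum $\varrho+\pi$.

By the proof of Lemma 5(1), $\mu_2$ is pure of size $\min(2r,|\pi|)$, and $\mu_1=\varrho+\pi[p]$ with $p=|\pi|-|\mu_2|$.

Define the *key* of a weight as twice the size of its pure part, plus $1$ if the weight is pure. The pure part of $\mu'$ has size at most $\min(2r,|\pi|)$, so $\operatorname{key}\mu_2\ge\operatorname{key}\mu'$. If equality holds, then $\mu'$ is pure and $\mu=\varrho+\pi''$ for a submultiset $\pi''$ of $\pi$ of size $p$. In that case $\operatorname{key}\mu_1=\operatorname{key}\mu$ as well.

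Thus the sequence of keys, read from right to left, is lexicographically nondecreasing, and it is eventually constant. From then on, each step replaces the pure part $\pi''$ of the left shape by $\pi[p]\ne\pi''$. By (P2), the sequence of pure parts, read from left to right, increases strictly in the lexicographic order. This is impossible in a finite set. ∎
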